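\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,enumerate,fullpage,hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{definition}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{example}[thm]{Example}
\newtheorem{fact}[thm]{Fact}
\numberwithin{equation}{section}

\newcommand\N{\mathbb{N}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\T{\mathbb{T}}
\DeclareMathOperator\sign{sign}

\title{A Short Proof of Quantifier Elimination for the Asymptotic Couple of the Field of Logarithmic Transseries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gehret proved that the theory $T_{\log}$ of the asymptotic couple $(\Gamma_{\log},\psi)$ of the field of logarithmic transseries has quantifier elimination. We give a short proof of this theorem from the axioms. An embedding is extended in two steps: linearly over the whole value set $\Psi$, and then over the remaining elements by finite approximation. The computation behind the first step also yields Gehret's results that $\Psi$ is stably embedded and that definable functions on $\Psi$ are piecewise $s$-functions.
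\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\noindent
The value group of the field $\T_{\log}$ of logarithmic transseries carries a map $\psi$ induced by logarithmic differentiation. The main theorem of Gehret's paper~\cite{G} is that the resulting structure eliminates quantifiers in a natural language. Our purpose is to give a simpler proof. We first recall the objects involved.

\medskip\noindent
The value group in question is $\Gamma_{\log}=\bigoplus_{n\in\N}\R e_n$, ordered lexicographically, and
\[
\psi(r_ne_n+r_{n+1}e_{n+1}+\cdots)\ =\ e_0+\cdots+e_n\qquad(r_n\neq0).
\]
This is an instance of a notion introduced by Rosenlicht~\cite{R}. An \textbf{$H$-asymptotic couple} consists of an ordered abelian group $\Gamma$ and a map $\psi$ from $\Gamma^{\neq}:=\Gamma\setminus\{0\}$ to $\Gamma$ subject to the following conditions, for nonzero $\alpha,\beta$:
\begin{itemize}
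\item[(AC1)] $\psi(\alpha+\beta)\geq\min(\psi(\alpha),\psi(\beta))$ if $\alpha+\beta\neq0$;
\item[(AC2)] $\psi(k\alpha)=\psi(\alpha)$ for nonzero $k\in\Z$;
\item[(AC3)] $\alpha+\psi(\alpha)>\psi(\beta)$ if $\alpha>0$;
\item[(HC)] $\psi(\alpha)\geq\psi(\beta)$ if $0<\alpha\leq\beta$.
\end{itemize}
We put $\Psi:=\psi(\Gamma^{\neq})$. The couple is \textbf{divisible} if $\Gamma$ is, and has \textbf{asymptotic integration} if each element of $\Gamma$ equals $\gamma+\psi(\gamma)$ for some $\gamma\neq0$. The models of $T_{\log}$ are the divisible couples with asymptotic integration in which $\Psi$ is discretely ordered in the sense of Definition~\ref{logarithmic}.

\medskip\noindent
The proof of quantifier elimination in~\cite{G} follows the tradition of~\cite{closed}. It has four cases and rests on nine embedding results~\cite[4.4--4.8, 4.10--4.12, 4.14]{G}, three of them taken or adapted from~\cite{liouville,ADH}. These construct extensions with universal properties, some of which are not models of $T_{\log}$. New elements enter $\Psi$ one copy of $\Z$ at a time, with one construction for the top of $\Psi$ and another for the middle. The sequels~\cite{NIP,distal,dimension} build on the theorem, and we know of no other proof of it.

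\medskip\noindent
Here we work only with two given models, and use two embedding lemmas. Lemma~\ref{adjoinPsi} extends an embedding to all of $\Psi$ in one step. It holds because a linear combination of new elements of $\Psi$ over a substructure can be rewritten as a sum of terms with distinct $\psi$-values, from which its sign and value can be read off (Lemma~\ref{leading}). Lemma~\ref{adjoinelement} then adjoins an arbitrary element, by approximating it from within the substructure. Gaps, integration closures and archimedean classes play no role. The proof occupies Sections~\ref{integration}--\ref{theory}, and quotes only the two textbook facts stated below. In Sections~\ref{subsets} and~\ref{functions} we recover the other two principal results of~\cite{G}.

\medskip\noindent
Several ingredients come from earlier work. Lemma~\ref{fixed} repackages~\cite[3.4, 3.5, 3.7]{G}. Subtracting an auxiliary element of $\Psi$ is a device from the proof of~\cite[Lemma 4.12]{G}. The closest relative of Lemma~\ref{leading} is~\cite[Theorem 6.6]{G}, whose proof also divides by the sum of the coefficients. That result is obtained using the completeness of $T_{\log}$, hence after quantifier elimination; our point is that such a computation can be done first, and then replaces the constructions. Many copies of $\Z$ are adjoined in~\cite[Section 2]{NIP} by transfinite iteration of those constructions, and it is noted in~\cite[Section 2]{dimension} that subspaces containing $\Psi$ are substructures. Treating the value set first is the familiar Ax--Kochen--Ershov strategy.

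\subsection{Conventions}
We set $\psi(0):=\infty>\Gamma$ and write $S_\infty:=S\cup\{\infty\}$; all maps send $\infty$ to $\infty$. A divisible $\Gamma$ is viewed as a vector space over $\Q$, and $\Q S$ is the span of $S\subseteq\Gamma$. We often write $\Gamma$ for $(\Gamma,\psi)$, and use the same symbols $\psi,s,p$ in different couples. Definable means definable with parameters.

\begin{fact}[{\cite[Proposition 4.3.28]{marker}}]\label{test}
A theory in a language with a constant symbol has quantifier elimination if and only if, for all models $M$ and $N$ with $N$ being $|M|^+$-saturated, every embedding of a substructure of $M$ into $N$ extends to an embedding of $M$ into $N$.
\end{fact}

\begin{fact}[{\cite[Theorem 32A]{enderton}}]\label{discrete}
Consider the structures $(P;<,s,o)$ in which $<$ is a linear order with least element $o$, each $x$ has immediate successor $sx$, and each element other than $o$ is a successor. Their theory has quantifier elimination.
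\end{fact}

\section{Asymptotic Integration}\label{integration}

\noindent
\emph{In this section $(\Gamma,\psi)$ is a divisible $H$-asymptotic couple with asymptotic integration. We let $\alpha,\beta,\gamma$ range over $\Gamma$, and $a,b,c$ over $\Psi$.}

\medskip\noindent
Write $\alpha\approx\beta$ if $\sign\alpha=\sign\beta$ and $\psi(\alpha)=\psi(\beta)$. By (AC2), this equivalence relation is preserved by multiplication with rationals. Moreover,
\begin{equation}\label{dominate}
\psi(\alpha)<\psi(\beta)\ \Longrightarrow\ \alpha+\beta\approx\alpha.
\end{equation}
Indeed, $\psi(\alpha+\beta)=\psi(\alpha)$ because $\psi$ is a valuation, and $|\beta|<|\alpha|$ by (HC).

\begin{lemma}[Fixed Point Lemma]\label{fixed}
For each $\alpha$ there is a unique $a\in\Psi$ with $\psi(\alpha-a)=a$. Denoting it by $s\alpha$, we have $\alpha-c\approx\alpha-s\alpha$ for all $c\geq s\alpha$.
\end{lemma}
\begin{proof}
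If $\alpha=\gamma+\psi(\gamma)$ with $\gamma\neq0$, then $a=\psi(\gamma)$ is a solution. Let $a$ be any solution and let $c>a$. By (AC3) we have $(c-a)+\psi(c-a)>c$, that is, $\psi(c-a)>a$. Thus $\alpha-c=(\alpha-a)+(a-c)\approx\alpha-a$ by~\eqref{dominate}. In particular $\psi(\alpha-c)=a\neq c$, so no solution exceeds another.
\end{proof}

\noindent
So $\alpha-s\alpha$ is the unique $\gamma\neq0$ with $\gamma+\psi(\gamma)=\alpha$, and $s$ is the successor function of~\cite[Definition 3.1]{G}. For $q\in\Q$ put
\[
t_q(\alpha):=\alpha+q\,s(-\alpha/q)\quad\text{if }q\neq0,\qquad t_0(\alpha):=\alpha.
\]
Applying Lemma~\ref{fixed} to $-\alpha/q$ and multiplying by $-q$ gives the following, which is trivial for $q=0$:
\begin{equation}\label{eventual}
\alpha+qc\approx t_q(\alpha)\quad\text{for all sufficiently large }c\in\Psi.
\end{equation}

\begin{definition}\label{logarithmic}
We call $(\Gamma,\psi)$ \textbf{logarithmic} if
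\begin{enumerate}
\item $s0$ is positive and is the least element of $\Psi$;
\item $sa$ is the immediate successor of $a$ in $\Psi$, for every $a$;
\item $s$ maps $\Psi$ bijectively onto $\Psi^{>s0}:=\Psi\setminus\{s0\}$.
\end{enumerate}
In that case $p:\Psi^{>s0}\to\Psi$ denotes the inverse of this bijection.
\end{definition}

\begin{example}\label{standard}
Both $\Gamma_{\log}$ and its subspace $\Gamma_{\log}^{\Q}:=\bigoplus_n\Q e_n$ are logarithmic. In each, $s(\sum_ir_ie_i)=e_0+\cdots+e_n$, where $n$ is least with $r_n\neq1$. Hence $\Psi=\{s0,s^20,\dots\}$, and this set is a basis of $\Gamma_{\log}^{\Q}$.
\end{example}

\noindent
In a logarithmic couple, $b<c$ implies $sb\leq c$, so Lemma~\ref{fixed} gives
\begin{equation}\label{difference}
b<c\ \Longrightarrow\ \psi(b-c)=sb.
\end{equation}

\begin{lemma}[Leading Term Lemma]\label{leading}
Suppose $\Gamma$ is logarithmic. Let $\gamma=\alpha+\sum_{j=1}^nq_jb_j$, where $n\geq1$, $b_1<\cdots<b_n$ lie in $\Psi$, and the $q_j$ are nonzero rationals. Put $q:=\sum_jq_j$.
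\begin{enumerate}
\item If $\psi(t_q(\alpha))<sb_1$, then $\gamma\approx t_q(\alpha)$.
\item If $\psi(t_q(\alpha))>sb_1$, then $\psi(\gamma)=sb_1$ and $\sign\gamma=-\sign q_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $c>b_n$ large enough for~\eqref{eventual}, and write
\[
\gamma\ =\ (\alpha+qc)+q_1(b_1-c)+\cdots+q_n(b_n-c).
\]
The first summand has value $\psi(t_q(\alpha))$. By~\eqref{difference}, the others have values $sb_1<\cdots<sb_n$. So~\eqref{dominate} gives $\gamma\approx\alpha+qc\approx t_q(\alpha)$ in case~(1), and $\gamma\approx q_1(b_1-c)$ in case~(2).
\end{proof}

\section{Two Embedding Lemmas}\label{embeddings}

\noindent
\emph{In this section $\Gamma$ and $\Gamma^*$ are logarithmic couples, with value sets $\Psi$ and $\Psi^*$.}

\medskip\noindent
A \textbf{substructure} of $\Gamma$ is a subspace $\Delta$ that is closed under $\psi$, $s$ and $p$ wherever these take values in $\Gamma$. Every subspace containing $\Psi$ is one. For any substructure $\Delta$ we have
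\begin{equation}\label{valueset}
\psi(\Delta^{\neq})=\Delta\cap\Psi,
\end{equation}
since $s0=\psi(s0)$, and $a=\psi(pa-a)$ for $a\in\Psi^{>s0}$. Note also that $b\in\Psi\setminus\Delta$ implies $sb\notin\Delta$, since $b=p(sb)$.

\medskip\noindent
An \textbf{embedding} $f:\Delta\to\Gamma^*$ is a linear map that preserves signs and commutes with $\psi$. Applying $f$ to the equation $\psi(\alpha-s\alpha)=s\alpha$ shows that $f$ commutes with $s$, and hence with every $t_q$.

\begin{lemma}[Adjoining $\Psi$]\label{adjoinPsi}
Let $\Delta$ be a substructure of $\Gamma$ and $f:\Delta\to\Gamma^*$ an embedding. Let $g:\Psi\to\Psi^*$ be a strictly increasing map that commutes with $s$ and agrees with $f$ on $\Delta\cap\Psi$. Then $f\cup g$ extends to an embedding $\Delta+\Q\Psi\to\Gamma^*$.
\end{lemma}
\begin{proof}
Let $\alpha\in\Delta$ and $n\geq1$, let $b_1<\cdots<b_n$ lie in $\Psi\setminus\Delta$, and let $q_1,\dots,q_n$ be nonzero rationals with sum $q$. Put
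\[
\gamma:=\alpha+\sum_jq_jb_j,\qquad\gamma^*:=f(\alpha)+\sum_jq_jg(b_j).
\]
Since $\psi(t_q(\alpha))\in\Delta_\infty$ and $sb_1\notin\Delta_\infty$, one of the two cases of Lemma~\ref{leading} applies to $\gamma$. The same case applies to $\gamma^*$, because $g$ is strictly increasing and
\[
t_q(f(\alpha))=f(t_q(\alpha)),\qquad\psi\big(t_q(f(\alpha))\big)=g\big(\psi(t_q(\alpha))\big),\qquad s(g(b_1))=g(sb_1).
\]
In either case we obtain
\[
\gamma\neq0,\qquad\sign\gamma^*=\sign\gamma,\qquad\psi(\gamma^*)=g(\psi(\gamma)).
\]
The first statement says that $\Psi\setminus\Delta$ is linearly independent over $\Delta$, so $f\cup g$ extends to a linear map on $\Delta+\Q\Psi$. The other two say that this map is an embedding.
\end{proof}

\begin{lemma}[Adjoining an element]\label{adjoinelement}
Let $\Delta\supseteq\Psi$ be a subspace of $\Gamma$, let $\gamma\in\Gamma\setminus\Delta$, and suppose $(\Gamma^*,\psi)$ is $|\Gamma|^+$-saturated. Then every embedding $f:\Delta\to\Gamma^*$ extends to an embedding $\Delta+\Q\gamma\to\Gamma^*$.
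\end{lemma}
\begin{proof}
We claim that for each finite nonempty $A\subseteq\Delta$ there is $\eta\in\Delta$ with
\[
\eta-\alpha\approx\gamma-\alpha\quad\text{for all }\alpha\in A.
\]
Take $\alpha_0\in A$ nearest to $\gamma$. Applying $x\mapsto\pm(x-\alpha_0)$ to $A$ and $\gamma$, we arrange that $\alpha_0=0<\gamma$. Then each $\alpha\in A$ satisfies $\alpha\leq0$ or $\alpha\geq2\gamma$. By~\eqref{valueset} there is a positive $\varepsilon\in\Delta$ with $\psi(\varepsilon)=\psi(\gamma)$. Put
\[
\eta:=\min\big(\{\varepsilon\}\cup\{\alpha/2:\alpha\in A,\ \alpha>0\}\big).
\]
Either $\eta=\varepsilon$ or $\gamma\leq\eta\leq\varepsilon$, so $\eta\approx\gamma$ by (HC). Now let $\xi\in\{\gamma,\eta\}$ and $\alpha\in A$. If $\alpha>0$, then $\alpha/2\leq\alpha-\xi<\alpha$, so $\xi-\alpha\approx-\alpha$. If $\alpha\leq0$, then $\xi-\alpha$ lies between $\max(\xi,-\alpha)$ and twice that element, so it is positive with value $\min(\psi(\gamma),\psi(\alpha))$. In both cases the sign and value of $\xi-\alpha$ do not depend on the choice of $\xi$. This proves the claim.

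Consider the following conditions on $y\in\Gamma^*$, which make sense because $\Psi\subseteq\Delta$:
\[
\sign(y-f(\alpha))=\sign(\gamma-\alpha),\qquad\psi(y-f(\alpha))=f(\psi(\gamma-\alpha))\qquad(\alpha\in\Delta).
\]
By the claim, any finitely many of them are satisfied by some $f(\eta)$. By saturation, some $\gamma^*$ satisfies them all. Extend $f$ linearly by $\gamma\mapsto\gamma^*$. Every element of $\Delta+\Q\gamma$ outside $\Delta$ is a nonzero rational multiple of some $\gamma-\alpha$ with $\alpha\in\Delta$, so the extension is an embedding.
\end{proof}

\section{The Theory $T_{\log}$}\label{theory}

\noindent
We use the languages and theories of~\cite[Section 5]{G}. The languages are
\[
L_0=\{0,+,-,<,\psi,\infty\},\qquad L=L_0\cup\{s,p,\delta_1,\delta_2,\dots\}.
\]
A logarithmic couple is an $L$-structure with universe $\Gamma_\infty$, where $\delta_n$ is division by $n$ and each function takes the value $\infty$ wherever it has not been defined. The theory $T_{\log}$ is the $L$-theory given by the axioms for logarithmic couples and the definitions of $s,p,\delta_n$. The corresponding $L_0$-theory is $T_0$. The $L$-substructures of a model are the sets $\Delta_\infty$ with $\Delta$ a substructure as in Section~\ref{embeddings}.

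\begin{lemma}\label{universal}
Substructures of models of $T_{\log}$ are models, so $T_{\log}$ has a universal axiomatization. Every embedding between models, in the sense of Section~\ref{embeddings}, is an $L$-embedding.
\end{lemma}
\begin{proof}
A substructure $\Delta$ is a divisible $H$-asymptotic couple. It has asymptotic integration since $\alpha-s\alpha\in\Delta$ for $\alpha\in\Delta$, and its successor function is the restriction of $s$. By~\eqref{valueset} its value set is $\Delta\cap\Psi$, which contains $s0$ and is closed under successors and predecessors. So $\Delta$ is a model.

Let $f:\Gamma\to\Gamma^*$ be an embedding. It commutes with $s$ and maps $\Psi$ into $\Psi^*$. To see that it commutes with $p$, it therefore suffices to show that $f(\alpha)\in\Psi^*$ implies $\alpha\in\Psi$. If $f(\alpha)\in\Psi^*$, then $f(s\alpha)=s(f(\alpha))>s0$, so $s\alpha=sb$ for some $b\in\Psi$. As $s$ is injective on $\Psi^*$, we get $f(\alpha)=f(b)$, and so $\alpha=b$.
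\end{proof}

\begin{thm}[{Quantifier Elimination; \cite[Theorem 5.2]{G}}]\label{qe}
Let $\Gamma$ and $\Gamma^*$ be models of $T_{\log}$ such that $\Gamma^*$ is $|\Gamma|^+$-saturated. Then every $L$-embedding $f$ of a substructure $\Delta$ of $\Gamma$ into $\Gamma^*$ extends to an $L$-embedding $\Gamma\to\Gamma^*$. Consequently, $T_{\log}$ has quantifier elimination.
\end{thm}
\begin{proof}
By~\eqref{valueset}, $f$ embeds the substructure $\Delta\cap\Psi$ of $(\Psi;<,s,s0)$ into $(\Psi^*;<,s,s0)$. The latter structure is definable in $\Gamma^*$, hence $|\Gamma|^+$-saturated. By Facts~\ref{test} and~\ref{discrete}, this embedding extends to an embedding $g:(\Psi;<,s,s0)\to(\Psi^*;<,s,s0)$.

Lemma~\ref{adjoinPsi} now extends $f$ to $\Delta+\Q\Psi$. By Zorn's lemma, take a maximal further extension to an embedding of a subspace of $\Gamma$. Its domain is $\Gamma$ by Lemma~\ref{adjoinelement}, and it is an $L$-embedding by Lemma~\ref{universal}. Quantifier elimination follows by Fact~\ref{test}.
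\end{proof}

\begin{cor}
The theories $T_{\log}$ and $T_0$ are model complete, complete and decidable. In particular, $T_{\log}$ axiomatizes the $L$-theory of $(\Gamma_{\log},\psi)$.
\end{cor}
\begin{proof}
An $L_0$-embedding between models is an $L$-embedding by Lemma~\ref{universal}, hence elementary by Theorem~\ref{qe}. Next, in any model $\Gamma$, apply Lemma~\ref{leading} with $\alpha=0$, so that $t_q(\alpha)=q\cdot s0$. It shows that $\gamma=\sum_jq_jb_j$ has value $s0$ and the sign of $q$ if $q\neq0$, and has value $sb_1$ and the sign of $-q_1$ if $q=0$. Hence the linear map $\Gamma_{\log}^{\Q}\to\Gamma$ with $s^n0\mapsto s^n0$ for $n\geq1$ is an embedding. Thus every model is elementarily equivalent to $\Gamma_{\log}^{\Q}$. Both theories are recursively axiomatized and complete, and so decidable.
\end{proof}

\section{Definable subsets of $\Psi$}\label{subsets}

\noindent
\emph{In this section and the next, $\Gamma$ is a model of $T_{\log}$.}

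\medskip\noindent
Lemma~\ref{adjoinPsi} allows any choice of $g$, and this freedom gives~\cite[Theorem 7.1, Corollary 7.2]{G}.

\begin{thm}[Stable Embeddedness]\label{stable}
Let $\Delta$ be a substructure of $\Gamma$. Every subset of $\Psi^n$ that is definable in $\Gamma$ over $\Delta$ is definable in $(\Psi;<)$ over $\Delta\cap\Psi$.
\end{thm}
\begin{proof}
By compactness it suffices to show, with $\Gamma$ replaced by an arbitrary elementary extension, that tuples $b,b'\in\Psi^n$ with the same type over $\Delta\cap\Psi$ in $(\Psi;<)$ have the same type over $\Delta$ in $\Gamma$. Let $\Gamma^*\succcurlyeq\Gamma$ be $|\Gamma|^+$-saturated. There is an elementary embedding $g:(\Psi;<)\to(\Psi^*;<)$ that fixes $\Delta\cap\Psi$ pointwise and sends $b$ to $b'$. Being elementary, $g$ commutes with $s$. Lemma~\ref{adjoinPsi} extends $g$ to an embedding $\Delta+\Q\Psi\to\Gamma^*$ over $\Delta$. By Lemma~\ref{universal} and Theorem~\ref{qe}, this map preserves all formulas.
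\end{proof}

\noindent
By an \textbf{interval} we mean a set $\{x\in\Psi:a\leq x<b\}$ with $a<b$ in $\Psi_\infty$. Singletons in $\Psi$ are intervals.

\begin{cor}\label{intervals}
Every definable subset of $\Psi$ is a finite union of intervals.
\end{cor}
\begin{proof}
By Theorem~\ref{stable} and Fact~\ref{discrete}, such a set is a boolean combination of sets defined by comparing $s^kx$ with $s^lx$ or with a parameter in $\Psi$, where $k,l\in\N$. Each of these sets is empty or an interval.
\end{proof}

\section{Definable functions on $\Psi$}\label{functions}

\noindent
Write $s^k$ for $p^{-k}$ when $k<0$. Following~\cite[Definition 6.1]{G}, an \textbf{$s$-function} is a map $\Psi\to\Gamma_\infty$ that is either constant or of the form $x\mapsto\alpha+\sum_{j=1}^nq_js^{k_j}x$, with $\alpha\in\Gamma$, integers $k_1<\cdots<k_n$ and nonzero rationals $q_j$.

\begin{lemma}\label{generated}
Let $\Gamma^*\succcurlyeq\Gamma$ and $b\in\Psi^*\setminus\Psi$, and put $Z:=\{s^kb:k\in\Z\}$. Then $\Gamma+\Q Z$ is a substructure of $\Gamma^*$, and its intersection with $\Psi^*$ is $\Psi\cup Z$.
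\end{lemma}
\begin{proof}
Note that $Z\subseteq\Psi^*\setminus\Gamma$. Let $\gamma=\alpha+\sum_{j=1}^nq_jb_j$ with $\alpha\in\Gamma$, $n\geq1$, $b_1<\cdots<b_n$ in $Z$ and all $q_j\neq0$. For every $q\in\Q$ we have $\psi(t_q(\alpha))\in\Psi_\infty$, whereas $sb_1\notin\Psi_\infty$. So Lemma~\ref{leading} gives $\psi(\gamma)\in\Psi\cup\{sb_1\}$. It likewise gives $\psi(\gamma-c)\in\Psi\cup\{sb_1\}$ for every $c>b_n$ in $\Psi^*$, and for large $c$ this value is $s\gamma$ by Lemma~\ref{fixed}. Thus $\psi(\gamma)$ and $s\gamma$ lie in $\Psi\cup Z$. Finally, if $\gamma\in\Psi^*$, then $\gamma=p(s\gamma)\in\Psi\cup Z$, which also gives closure under $p$.
\end{proof}

\begin{thm}[{\cite[Theorem 6.3, Corollary 6.12]{G}}]
Let $F:\Psi\to\Gamma_\infty$ be definable. Then $\Psi$ can be partitioned into finitely many intervals, on each of which $F$ agrees with an $s$-function. If $F(\Psi)\subseteq\Psi$, then each of these $s$-functions can be taken to be constant or of the form $s^k$.
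\end{thm}
\begin{proof}
Let $\Gamma^*\succcurlyeq\Gamma$ be $|\Gamma|^+$-saturated, and extend $F$ and the $s$-functions of $\Gamma$ to $\Psi^*$ by their defining formulas. Let $b\in\Psi^*$. If $b\in\Psi$, then $F(b)\in\Gamma_\infty$. Otherwise, the substructure $\Gamma+\Q Z$ of Lemma~\ref{generated} is elementary by Lemma~\ref{universal} and Theorem~\ref{qe}, so $F(b)\in(\Gamma+\Q Z)_\infty$. In both cases $F(b)=G(b)$ for some $s$-function $G$ of $\Gamma$. If $F(\Psi)\subseteq\Psi$, then Lemma~\ref{generated} lets us take $G$ constant or of the form $s^k$.

By saturation, finitely many such functions $G_1,\dots,G_m$ suffice for all $b$. The sets $\{x\in\Psi:F(x)=G_i(x)\}$ cover $\Psi$, and each is a finite union of intervals by Corollary~\ref{intervals}. Cutting $\Psi$ at their endpoints gives the partition.
\end{proof}

\section{Final Remarks}

\noindent
The two embedding lemmas use different axioms. Axiom (AC3), asymptotic integration and the discreteness of $\Psi$ go into the Leading Term Lemma, and through it into Lemma~\ref{adjoinPsi}. Lemma~\ref{adjoinelement} needs only that $\psi$ is a convex valuation and that $\psi(\Delta^{\neq})=\Psi\subseteq\Delta$. It does the work of both Case~3 and Case~4 of the proof in~\cite{G}, while Lemma~\ref{adjoinPsi} does the work of Cases~1 and~2.

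\medskip\noindent
The proof of Theorem~\ref{qe} uses only that $\Q$ is an ordered field. It therefore applies unchanged to logarithmic couples that are ordered vector spaces over a fixed ordered field $K$, provided (AC2) holds for all nonzero scalars and $L$ has a function symbol for each scalar. With $K=\R$, this covers $\Gamma_{\log}$ with its real scalar multiplications named.

\end{document}
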